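\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\operatorname{SC}}
\newcommand{\fav}{\operatorname{top}}
\newcommand{\pos}[1]{\left[#1\right]_+}
\newcommand{\fracveto}{\textsc{FractionalVeto}\xspace}
\newcommand{\pluveto}{\textsc{PluralityVeto}\xspace}
\newcommand{\copeland}{\textsc{Copeland}\xspace}

\title{Metric Distortion of Social Welfare Functions via Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social welfare function turns ordinal ballots into a ranking of all candidates. In the metric model of Kizilkaya, Aggarwal, and Micha, a voter pays her distance to each candidate, multiplied by her own non-increasing weight for that candidate's position. Their main theorem says that, when the weights are known, Recursive \fracveto has distortion~$3$, which is best possible.

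We give a simpler, self-contained proof. Starting from an optimal ranking, we swap the rule's choices into place from left to right. The $j$th swap costs at most twice what the optimal ranking pays at position~$j$, so the distortion is at most $1+2$. The same swaps improve the bound for Weighted Recursive \copeland from~$7$ to~$5$, as those authors conjectured.
\end{abstract}

\section{Introduction}

Ballots usually record the order of a voter's preferences but not their strength. Distortion quantifies how much social welfare a voting rule can lose for this reason \citep{PR06}. In the metric version, voters and candidates are points of a hidden metric space, and voters prefer nearer candidates. For electing one winner deterministically, the best possible distortion is~$3$: the lower bound is due to \citet{ABEPS18}, the upper bound to \citet{GHS20}, and \citet{KK22} attained it with the simple rule \pluveto.

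When the outcome is a waitlist or a page of recommendations, the whole order matters, and voters differ in how far down they look. \citet{KAM26} model this by giving each voter a non-increasing vector of weights on positions. They show that if the rule knows these weights, then filling the positions one at a time with \fracveto, the weighted form of \pluveto, still gives distortion~$3$.

The obstacle to proving this is that the candidate whom the optimal ranking puts in position~$j$ may be gone by the time the rule reaches~$j$. Their proof gets around it with a separate benchmark for each voter, namely her favorite remaining candidate at each position. They bound the rule's cost in terms of these benchmarks using a fractional matching. They then relate the benchmarks to the optimum by sorting each voter's distances, comparing prefix sums, and summing by parts.

\paragraph{Contributions.}
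We remove the obstacle by changing the comparison ranking as the rule proceeds. Whenever the rule fills a position, we swap its choice into that position of the comparison ranking. The displaced candidate is then always one that the rule could have chosen. Table~\ref{tab:results} lists what follows.

\emph{1) Recursive \fracveto.}
We prove the main theorem of \citet[Theorem~8]{KAM26} in full, for all non-increasing weights and all orders of vetoes (Theorem~\ref{thm:main}). The upper bound consists of a one-line formula for the cost of a swap and one inequality summed over the vetoes. The sorted distances, prefix sums, and summation by parts are gone. We also construct no matching and import no earlier lemma.

\emph{2) Weighted Recursive \copeland.}
A swap compares the rule's choice with a single rival, the same for all voters, so it also suits rules based on pairwise majorities. We deduce that Weighted Recursive \copeland has distortion at most~$5$ (Theorem~\ref{thm:copeland}). \citet{KAM26} proved a bound of~$7$ and conjectured~$5$.

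\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Recursive rule & \citet{KAM26} & Cost of the $j$th swap & This paper \\
\midrule
\fracveto & $3$ & $\le 2\cost_j(c_j^*)$ & $3$ \\
Weighted \copeland & between $5$ and $7$ & $\le 4\cost_j(c_j^*)$ & $5$ \\
\bottomrule
\end{tabular}
\caption{Distortion under known weights. The quantity $\cost_j(c_j^*)$ is what an optimal ranking pays at position~$j$.}
\label{tab:results}
\end{table}

\paragraph{Related Work.}
The closest work is that of \citet{KAM26}, from which we take the model, both rules, and the idea of routing triangle inequalities through a candidate who need not be available. Our estimates within a single position are also essentially theirs. The sum over vetoes merges the proof of their Lemma~7 with the analysis of \fracveto by \citet{KK22}, and its triangle inequalities go back to the matching arguments of \citet{MW19}, \citet{Kem20}, and \citet{GHS20}. Our Lemma~\ref{lem:majority} appears as an intermediate step in the proof of their Lemma~9.

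What we add is the way positions are combined (Lemma~\ref{lem:swap}). Exchange arguments are a standard tool for greedy algorithms and for rearrangement inequalities \citep[Chapter~X]{HLP52}. Here the swaps may raise the cost, and we charge each increase to one position of the original optimum.

The position-weighted objective originates with \citet{BPQ19}, who studied it for normalized utilities. In the metric setting, \citet{GHK18} proved that recursion preserves distortion for committees, which correspond to all voters having the same $0/1$ weight vector.

\section{Preliminaries}

We write $\pos{z}:=\max\{z,0\}$.

\paragraph{Elections.}
There is a set $V$ of $n$ voters and a set $C$ of $m$ candidates. Each voter $v$ reports a strict order $\succ_v$ on $C$ and has weights $w_{v1}\ge\dots\ge w_{vm}\ge0$. A \emph{social welfare function} (with known weights) deterministically maps the orders and weights to a ranking $\sigma=(c_1,\dots,c_m)$ of $C$. For such a ranking, $A_j:=\{c_j,\dots,c_m\}$ is the set of candidates \emph{available} at position~$j$, and $\fav_j(v)$ is the favorite of $v$ in $A_j$. A recursive rule selects $c_j$ from $A_j$ for $j=1,\dots,m$ in turn. If all weights at position~$j$ are zero, the selection is arbitrary.

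\paragraph{Metric Distortion.}
A pseudometric $d$ on $V\cup C$ is \emph{consistent} if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. The cost of candidate $c$ at position~$j$ and the social cost of a ranking $\pi$ are
\[
\cost_j(c):=\sum_{v\in V}w_{vj}\,d(v,c)
\qquad\text{and}\qquad
\cost(\pi):=\sum_{j=1}^m\cost_j(\pi_j).
\]

\begin{definition}
The \emph{distortion} of a social welfare function is the least $\beta$ such that its output $\sigma$ satisfies $\cost(\sigma)\le\beta\cost(\sigma^*)$ for all elections, weights, consistent pseudometrics, and rankings $\sigma^*$.
\end{definition}

\paragraph{Single-Winner Review.}
\emph{Recursive \fracveto} fills position~$j$ as follows. Each voter $v$ receives a budget of $w_{vj}$, and she also contributes $w_{vj}$ to the initial score of $\fav_j(v)$.\footnote{\citet{KAM26} divide all budgets and scores by $\sum_v w_{vj}$. This does not affect the outcome.} As long as some budget is positive, an arbitrary voter with positive budget \emph{vetoes} the candidate she likes least among those with positive score. The \emph{size} of the veto is the smaller of her budget and that score, and it is subtracted from both. The target of the final veto is $c_j$.

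Every veto exhausts a budget or a score, so there are at most $n+m$ vetoes. The total budget always equals the total score. Hence a target exists at each step, and all budgets and scores end at zero.

\section{Known Weights}

Throughout this section, fix an election, its weights, and a consistent pseudometric $d$. We first bound the cost of the swaps for an arbitrary ranking, and then apply the bound to each of the two rules.

\subsection{General Weighted Recursion}

The \emph{regret} of choosing $c$ over $a$ at position~$j$ counts the losses of the voters who are closer to $a$ and ignores the gains of the others:
\[
R_j(c,a):=\sum_{v\in V}w_{vj}\pos{d(v,c)-d(v,a)}.
\]

\begin{lemma}\label{lem:swap}
Suppose that a ranking $\sigma=(c_1,\dots,c_m)$ satisfies $R_j(c_j,a)\le\gamma\cost_j(x)$ for every position~$j$, every $a\in A_j$, and every $x\in C$. Then $\cost(\sigma)\le(1+\gamma)\cost(\sigma^*)$ for every ranking $\sigma^*=(c_1^*,\dots,c_m^*)$.
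\end{lemma}

\begin{proof}
Turn $\sigma^*$ into $\sigma$ by swapping $c_j$ into position~$j$, for $j=1,\dots,m$. Just before the $j$th swap, the current ranking begins with $c_1,\dots,c_{j-1}$. So position~$j$ holds some $a\in A_j$, and $c_j$ is in some position $k\ge j$. Since $0\le w_{vj}-w_{vk}\le w_{vj}$, the swap changes the social cost by
\[
\sum_{v\in V}(w_{vj}-w_{vk})\bigl(d(v,c_j)-d(v,a)\bigr)\;\le\;R_j(c_j,a)\;\le\;\gamma\cost_j(c_j^*).
\]
Adding up the $m$ changes gives $\cost(\sigma)-\cost(\sigma^*)\le\gamma\cost(\sigma^*)$.
\end{proof}

\subsection{Recursive \fracveto}

\begin{theorem}\label{thm:main}
Recursive \fracveto has distortion at most~$3$ for all non-increasing weights. No social welfare function with known weights has distortion below~$3$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:swap} with $\gamma=2$. Fix $j$, $a\in A_j$, and $x\in C$. If all weights at position~$j$ are zero, both sides are zero. Otherwise, $c_j$ keeps a positive score until the final veto. So whenever a voter $v$ vetoes a candidate $b$,
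\[
d(v,c_j)\;\le\; d(v,b)\;\le\; d(v,x)+d(x,b).
\]
Multiply by the size of the veto and sum over all vetoes. The vetoes cast by $v$ have total size $w_{vj}$, and those against $b$ have total size $\sum_{v:\,\fav_j(v)=b}w_{vj}$. Therefore
\begin{align*}
\sum_{v\in V}w_{vj}\,d(v,c_j)
&\le\sum_{v\in V}w_{vj}\bigl(d(v,x)+d(x,\fav_j(v))\bigr)\\
&\le\sum_{v\in V}w_{vj}\bigl(2d(v,x)+\min\{d(v,c_j),d(v,a)\}\bigr),
\end{align*}
where the second line uses the triangle inequality through $v$ and the fact that $c_j,a\in A_j$. Moving the minima to the left-hand side gives $R_j(c_j,a)\le2\cost_j(x)$, as required.

For the lower bound, we use the example of \citet{ABEPS18}. Take two voters with $a\succ_u b$ and $b\succ_v a$, both with weights $(1,0)$. By symmetry, assume that the output is $(a,b)$. On the real line, put $a$ at~$0$, $u$ at~$1$, and both $v$ and $b$ at~$2$. These distances are consistent, and $(a,b)$ costs~$3$ while $(b,a)$ costs~$1$.
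\end{proof}

This completes the proof of the main theorem. The rest of the section is a further application of Lemma~\ref{lem:swap}.

\subsection{Weighted Recursive \copeland}

At position~$j$, form a tournament on $A_j$ in which $a$ \emph{beats} $b$ if the voters preferring $a$ to $b$ hold more than half of the total weight $\sum_v w_{vj}$. Exact ties are oriented arbitrarily. \emph{Weighted Recursive \copeland} takes $c_j$ to be any candidate who beats the largest number of others.

\begin{lemma}\label{lem:majority}
If $a$ beats $b$ at position~$j$, then $R_j(a,b)\le2\cost_j(x)$ for every $x\in C$.
\end{lemma}

\begin{proof}
Put $\delta(y):=d(y,a)-d(y,b)$, $h:=\pos{\delta(x)}$, and $P:=\{v\in V:\delta(v)>0\}$. The triangle inequality gives $|\delta(v)-\delta(x)|\le2d(v,x)$. Hence
\[
\delta(v)\le2d(v,x)+h\quad\text{for }v\in P,
\qquad\qquad
0\le2d(v,x)-h\quad\text{for }v\notin P.
\]
Summing these inequalities with weights $w_{vj}$ yields
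\[
R_j(a,b)\le2\cost_j(x)+h\Bigl(\sum_{v\in P}w_{vj}-\sum_{v\notin P}w_{vj}\Bigr).
\]
All voters in $P$ prefer $b$ to $a$, so they hold at most half of the weight, and the last term is at most zero.
\end{proof}

\begin{theorem}\label{thm:copeland}
Weighted Recursive \copeland has distortion at most~$5$ for all non-increasing weights.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:swap} with $\gamma=4$. Fix $j$, $a\in A_j$, and $x\in C$. If $a=c_j$ or all weights at position~$j$ are zero, the regret is zero. If $c_j$ beats $a$, Lemma~\ref{lem:majority} suffices.

Otherwise, we use the classical observation that $c_j$ beats some $b$ who beats $a$. Indeed, if there were no such $b$, then $a$ would beat $c_j$ and everyone whom $c_j$ beats, contrary to the choice of $c_j$. Since $\pos{y+z}\le\pos{y}+\pos{z}$, two applications of Lemma~\ref{lem:majority} give
\[
R_j(c_j,a)\le R_j(c_j,b)+R_j(b,a)\le4\cost_j(x).\qedhere
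\]
\end{proof}

With weights $(1,0,\dots,0)$ the problem is single-winner voting, where \copeland has distortion exactly~$5$ \citep{ABEPS18}. Theorem~\ref{thm:copeland} is therefore tight.

\section{Conclusion}

An optimal ranking can be turned into the output of a recursive rule by $m$ swaps, each costing at most the regret of one selection against one available rival. This gives a short proof of distortion~$3$ for Recursive \fracveto and settles the distortion of Weighted Recursive \copeland at~$5$.

For both rules, the regret constant $\gamma$ is one less than the single-winner distortion. It would be interesting to know which other rules have this property, since Lemma~\ref{lem:swap} extends each of them to rankings without loss.

\end{document}
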